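\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\IH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M_\lambda}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vs}{\mathbf s}
\newcommand{\vx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}

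\begin{document}

\title{\large\bf A short proof of the scaling limit of the spatial
Lambda-Fleming-Viot process with fluctuating selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population of two genetic types, spread over $\IR^d$, in which
the direction of selection varies in space and changes rapidly in time. Biswas,
Etheridge and Klimek showed that over large scales the allele frequencies follow
a stochastic p.d.e.\ with coloured noise. We give a short proof of their
theorem, including its uniqueness statement.

On polynomials in the allele frequencies, the neutral semigroup is a contraction
and the normalised selection operator is bounded, uniformly in the scaling. Two
applications of Duhamel's formula then give tightness, strong convergence of the
densities and the averaging over the environment. The argument needs no
regularity of the environmental correlations, and it allows a wider range of
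selection strengths.

\medskip\noindent
{\bf MSC 2020 Subject Classification:} 60G57, 60J25, 60F17, 60H15, 92D15.
\end{abstract}

\tableofcontents

\section{Introduction}

Selection that keeps changing direction leaves two traces on allele frequencies.
It pushes them towards intermediate values, and it adds to the noise produced by
genetic drift. For a population in a spatial continuum this was made precise by
\citet{BEK}, using the spatial Lambda-Fleming-Viot process of \citet{E08} and
\citet{BEV}. Their main theorem says that scaling limits of the proportion $w$
of one of the two types solve the martingale problem for
\begin{multline}\label{spde}
\dd w=\Big(\frac\gamma2\Delta w+c^2w(1-w)(1-2w)\Big)\dd t
+\sqrt2\,c\,w(1-w)\,W(\dd t,\dd x)\\
+\ind_{d=1}\,\bar uV_R\sqrt{w(1-w)}\,\mathcal W(\dd t,\dd x),
\end{multline}
and that this problem has only one solution when $d\ge2$. Here $W$ is white in
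time and has the spatial correlations of the environment, $\mathcal W$ is a
space-time white noise, and the constants are defined in Section~\ref{model}.

The original proof has three parts. The environment is averaged by means of the
perturbed test functions of \citet{K73} and the averaging theorem of
\citet{K92}; see \citet{HPP} for a general account of that method. The nonlinear
terms are passed to the limit through continuity estimates in the style of
\citet{MT} and \citet{EVY}. Uniqueness is deduced from the Markov Mapping
Theorem, a result of \citet{RS} and a Yamada--Watanabe theorem. Later work
concerns other regimes. \citet{CK} treat a rare type with a lookdown
construction, and \citet{KR} treat environments that are constant in time,
obtaining compactness from two-scale Schauder estimates. We know of no other
proof of the theorem itself.

Here the first two parts are replaced by one calculation, a second order Duhamel
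expansion about the neutral model. The third is replaced by Picard iteration.
Beyond basic weak convergence theory and stochastic calculus, we quote three
textbook results: Aldous' criterion, the local limit theorem for densities, and
the representation of continuous martingales as stochastic integrals.

The ingredients are not new. Second order expansions are classical for rapidly
fluctuating perturbations of linear equations \citep{PV,Davies}. The coalescing
lineages that we use are the dual process of \citet{BEV}. Comparing a spatial
model with its neutral version over short times is familiar from voter model
perturbations \citep{CDP}. Our contribution is to see that, in a suitable norm
on polynomials, these ideas supply all the estimates that the limit requires.

Section~\ref{nospace} explains the idea without spatial structure.
Section~\ref{model} defines the model and states the theorem.
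Section~\ref{duality} derives the operator bounds from the ancestral lineages,
and Section~\ref{proof} proves the theorem. Two routine lemmas are proved in the
appendices.

\section{The non-spatial case}\label{nospace}

This section is motivation only. Write $h(p)=p(1-p)$. A Wright--Fisher diffusion
whose direction of selection $\zeta\in\{-1,1\}$ is resampled at a large rate
$\theta^2$ has generator
\[
\cN+\theta\cS+\theta^2(\pi-I),\qquad
\cN=\tfrac12h(p)\partial_p^2,\qquad \cS=-c\,\zeta\,h(p)\partial_p ,
\]
where $\pi$ averages over $\zeta$. Let $T_t$ be the semigroup of $\cN$ and let
$G$ be a function of $p$. Since $\pi\cS G=0$, the dynamics without selection
would carry $\cS G$ to $e^{-\theta^2q}T_q\cS G$ in time $q$. Expanding once more
in $\theta\cS$, we expect the large term $\theta\cS G$ to have the same effect as
\[
\int_0^\infty\theta^2e^{-\theta^2q}\,\pi\cS T_q\cS G\,\dd q
\;\approx\;\pi\cS^2G\;=\;c^2hh'G'+c^2h^2G''.
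\]
These terms correspond to the drift and the environmental noise
in~\eqref{spde}.

The perturbed test function $G+\theta^{-1}\cS G$ gives the same answer, with a
remainder $\theta^{-1}\cN\cS G$. In the spatial model that remainder is
delicate, because $\cS G$ is a nonlinear function of microscopic averages, on
which the rescaled neutral generators are not uniformly bounded. In the
expansion above $\cS G$ is only acted on by the contraction $T_q$, so the
difficulty does not arise.

\section{Definition and scaling of the SLFVFS}\label{model}

\subsection{The model}

The state of the population is a measurable function $w:\IR^d\to[0,1]$, defined
up to null sets, which records the local proportion of type $a$. The other type
is $A$. We write $\cM$ for the set of states and $\la w,f\ra=\int wf\,\dd x$.
Vague convergence of the associated measures on $\IR^d\times\{a,A\}$ is
equivalent to convergence of $\la w,f\ra$ for every $f\in L^1$. With this
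topology $\cM$ is compact and metrisable.

Let $\xi$ be a jointly measurable random field on $\IR^d$, with values in
$\{-1,1\}$, such that
\[
\IE[\xi(x)]=0,\qquad \IE[\xi(x)\xi(y)]=g(x,y).
\]
(When $g$ is continuous, a jointly measurable version always exists.) Let $\pi$
be the law of $\xi$ on $L^1_{loc}$.

Fix $R>0$, $\bar u\in(0,1)$, $\vs\ge0$ and $\alpha\in(0,2/3)$, and set
\[
\eps=n^{-1/3},\qquad \theta=n^\alpha,\qquad u_n=\bar u\eps,\qquad
\vs_n=\vs\theta\eps^2 .
\]
We take $n$ large enough that $\vs_n\le1$. Write $B(y)$ for the ball of radius
$\eps R$ about $y$, and $\ol v(y)$ for the average of a function $v$ over
$B(y)$. We describe the spatial Lambda-Fleming-Viot process with fluctuating
selection (SLFVFS) directly in rescaled coordinates, in which the environment
has the fixed law $\pi$. Thus $w_n(t,x)$ below is the process $w(nt,n^{1/3}x)$
of \citet{BEK}.

\begin{definition}[Rescaled SLFVFS]\label{def}
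The environment $\zeta_n(t,\cdot)$ is drawn afresh from $\pi$ at time zero and at
the times of a Poisson process of rate $\theta^2$. Reproduction events $(t,y)$
form a Poisson point process of intensity $\eps^{-3-d}\dd t\,\dd y$. The events,
the environment and $w_n(0)$ are independent. At an event, parents are sampled
independently, each being of type $a$ with probability $\ol w_n(t-,y)$.
\begin{enumerate}
\item With probability $1-\vs_n$ the event is neutral. One parent is sampled and
the offspring take its type.
\item Otherwise it is selective. Two parents are sampled, and if they agree the
offspring take their type. If they disagree, the offspring are of type $a$ when
$\zeta_n(t,y)=-1$ and of type $A$ when $\zeta_n(t,y)=1$.
\end{enumerate}
With $\kappa=1$ for offspring of type $a$ and $\kappa=0$ otherwise, the state
jumps from $w$ to $w^{y,\kappa}=w+u_n\ind_{B(y)}(\kappa-w)$.
\end{definition}

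As in \citet{BEK}, the existence of this c\`adl\`ag process is taken as given;
see \citet{EVY} for the construction. Averaging over the two kinds of event,
$\kappa=1$ with probability exactly $\ol w(y)-\vs_n\zeta(y)h(\ol w(y))$, where
$h(p)=p(1-p)$. The generator of $(w_n,\zeta_n)$ is therefore
\begin{equation}\label{generator}
\cL=\cN+\theta\cS+\theta^2(\pi-I),
\end{equation}
where $\pi G(w)=\int G(w,\zeta)\pi(\dd\zeta)$ and, with $\zeta$ held fixed,
\begin{align*}
\cN G(w)&=\eps^{-3-d}\int\Big\{\ol w(y)G(w^{y,1})+(1-\ol w(y))G(w^{y,0})-G(w)\Big\}\dd y,\\
\cS G(w)&=-\vs\,\eps^{-1-d}\int\zeta(y)h(\ol w(y))\big\{G(w^{y,1})-G(w^{y,0})\big\}\dd y.
\end{align*}
We suppress the dependence of these operators on $n$. Call $G$ \emph{centred} if
$\pi G=0$. Note that $\cN$ commutes with $\pi$, and that $\cS G$ is centred
whenever $G$ does not depend on $\zeta$.

\subsection{The scaling limit}

Let $V_R$ be the volume of a ball of radius $R$, and put
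\[
\Gamma_R=\frac1{V_R}\int_{|x|\le R}\int_{|z-x|\le R}z_1^2\,\dd z\,\dd x,\qquad
\gamma=\bar u\Gamma_R,\qquad c=\vs\bar uV_R .
\]
For $\psi(w)=F(\la w,f\ra)$ define
\begin{multline*}
\cA\psi(w)=F'(\la w,f\ra)\Big\{\frac\gamma2\la w,\Delta f\ra
+c^2\la h(w)(1-2w),f\ra\Big\}\\
+F''(\la w,f\ra)\Big\{c^2\iint g(x,y)h(w(x))h(w(y))f(x)f(y)\,\dd x\,\dd y
+\ind_{d=1}\frac{\bar u^2V_R^2}2\la h(w),f^2\ra\Big\}.
\end{multline*}
A c\`adl\`ag $\cM$-valued process $w$ solves the \emph{martingale problem for
$\cA$} if
\[
\psi(w(t))-\psi(w(0))-\int_0^t\cA\psi(w(r))\,\dd r
\]
is a martingale for all $F\in C_c^\infty(\IR)$ and $f\in C_c^2(\IR^d)$. It is
equivalent to require this for polynomials $F$, since $|\la w,f\ra|\le\|f\|_1$
and polynomials are dense in $C^2$ of a compact interval.

\begin{theorem}\label{main}
Suppose that $w_n(0)$ converges in law in $\cM$. Then $(\ol w_n)$ is tight in
$D([0,\infty),\cM)$, and every limit point solves the martingale problem for
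$\cA$. If $d\ge2$, the law of a solution to that problem is determined by its
initial law, and so $\ol w_n$ converges.
\end{theorem}

The theorem of \citet{BEK} is the case in which $\alpha<1/6$ and $g$ is
continuous with $|g(x,x)-g(x,y)|\le C|x-y|$. Neither their theorem nor ours
asserts uniqueness when $d=1$.

\section{Duality}\label{duality}

For $\vx=(x_1,\dots,x_j)$ write $w(\vx)=\prod_iw(x_i)$. Let $\cP_k$ be the Banach
space of \emph{polynomials}
\[
G(w,\zeta)=\sum_{j=0}^k\int_{(\IR^d)^j}\varphi_j(\vx,\zeta)\,w(\vx)\,\dd\vx,
\qquad
\|G\|=\sup_\zeta\sum_{j=0}^k\|\varphi_j(\cdot,\zeta)\|_1<\infty .
\]
The kernels $\varphi_j$ are measurable and symmetric in $\vx$, and so are
determined by $G$. Symmetrising a kernel does not increase its $L^1$ norm, so
any representation of $G$ gives an upper bound for $\|G\|$. Clearly
$|G|\le\|G\|$ and $\|\pi G\|\le\|G\|$. From now on, constants $C$ depend only on
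$d,R,\bar u,\vs$ and $k$, unless a subscript indicates otherwise.

Expanding the product $w^{y,\kappa}(\vx)$ gives
\begin{align}
\cN w(\vx)&=\sum_{J\ne\emptyset}\int\lambda_J(\vx,y)
\big\{\ol w(y)\,w(\vx_{J^c})-w(\vx)\big\}\dd y,\label{N}\\
\cS w(\vx)&=-\vs\eps^2\sum_{J\ne\emptyset}\int\lambda_J(\vx,y)\,
\zeta(y)h(\ol w(y))\,w(\vx_{J^c})\,\dd y.\label{S}
\end{align}
Here $J\subseteq\{1,\dots,j\}$, $\vx_{J^c}=(x_i)_{i\notin J}$, and
\[
\lambda_J=\eps^{-3-d}\prod_{i\in J}a_i\prod_{i\notin J}(1-a_i),\qquad
a_i=u_n\ind_{B(y)}(x_i).
\]
Since $\sum_{J\ni i}\lambda_J=\eps^{-3-d}a_i$, the total rate
$\sum_{J\neq\emptyset}\int\lambda_J\,\dd y$ is at most $j\bar uV_R\eps^{-2}$.
Hence, for each $n$, $\cN$ is a bounded operator on $\cP_k$, and we may put
$T_t=e^{t\cN}$. By~\eqref{N}, $T_t$ transports the signed measure
$\sum_j\varphi_j\,\dd\vx$ by a Markov jump process of ancestral lineages: at rate
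$\lambda_J\,\dd y$, the lineages in $J$ are replaced by a single one, uniformly
distributed on $B(y)$. This cannot increase total variation. In~\eqref{S}, the
factor $\eps^2$ cancels the total rate. Thus $\cS$ maps $\cP_k$ to $\cP_{k+1}$,
and
\begin{equation}\label{bounds}
\|T_tG\|\le\|G\|,\qquad \|\cS G\|\le2ck\|G\|,\qquad G\in\cP_k .
\end{equation}

Let $\cN^0$ and $\cS^0$ be defined by~\eqref{N} and~\eqref{S} with the rates
\[
\lambda^0_{\{i\}}=\eps^{-3-d}a_i,\qquad \lambda_J^0=0\quad\text{for }|J|\ge2,
\]
and let $T^0_t=e^{t\cN^0}$. These operators also satisfy~\eqref{bounds}. The
lineages now move independently, each as a symmetric random walk with generator
\[
Qf=\bar uV_R\,\eps^{-2}\big(\ol{\ol f}-f\big).
\]
Write $X$ for this walk started at the origin, and $P_t$ for its semigroup. Then
\begin{equation}\label{free}
T^0_tG(w)=G(P_tw),\qquad
\cS^0G(w)=\frac{\dd}{\dd\delta}\Big|_{\delta=0}G(w+\delta v),
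\quad\text{where } v=-c\,\ol{\zeta h(\ol w)} .
\end{equation}
By the definition of $\Gamma_R$, $\IE|X_t|^2=d\gamma t$. For $f\in C_c^2$,
Taylor's Theorem shows that $Qf\to\frac\gamma2\Delta f$ uniformly and in $L^1$.
Let $H_t$ be the semigroup of $\frac\gamma2\Delta$. Appendix~\ref{walk} deduces
the following from the local limit theorem.

\begin{lemma}\label{llt}
For each $t>0$ we have
$\sup_z\IP[|X_t-z|\le2\eps R]\le C\eps t^{-1/2}$, and
$\sup_{w\in\cM}\|P_tw-H_tw\|_\infty\to0$ as $n\to\infty$.
\end{lemma}

Over short times, then, lineages rarely meet.

\begin{lemma}\label{compare}
For $G\in\cP_k$,
\[
\|\cS G-\cS^0G\|\le C\eps\|G\|,\qquad \|T_tG-T_t^0G\|\le C\sqrt t\,\|G\|.
\]
\end{lemma}

\begin{proof}
Since $\lambda^0_{\{i\}}=\sum_{J\ni i}\lambda_J$,
\[
\sum_{J\ne\emptyset}|\lambda_J-\lambda_J^0|
=\sum_{|J|\ge2}(|J|+1)\lambda_J
\le3\sum_J\binom{|J|}2\lambda_J=3\eps^{-3-d}\sum_{i<l}a_ia_l .
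\]
The integral of this over $y$ is at most
\[
D(\vx)=3\bar u^2V_R\,\eps^{-1}\sum_{i<l}\ind_{\{|x_i-x_l|\le2\eps R\}} .
\]
As $D\le C\eps^{-1}$, the first bound follows from~\eqref{S}.

Now move the coordinates of $\vx$ by independent copies of $X_r$. Conditioning on
one member of each pair and using Lemma~\ref{llt}, we see that the mean of $D$
at the new configuration is at most $Cr^{-1/2}$, whatever the value of $\vx$.
So~\eqref{N} gives $\|(\cN-\cN^0)T_r^0G\|\le Cr^{-1/2}\|G\|$. The second bound
follows from
\[
T_t-T_t^0=\int_0^tT_{t-r}(\cN-\cN^0)T_r^0\,\dd r.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We first carry out the expansion of Section~\ref{nospace}. One of the resulting
estimates gives compactness, and the other identifies the limit. Uniqueness is
treated last.

\subsection{Averaging over the environment}

Let $(\cF_t)$ be the filtration of $(w_n,\zeta_n)$. Fix a bounded stopping time
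$\tau$ and an $\cF_\tau$-measurable $Z$ with $|Z|\le1$, and write
\[
m_t(G)=\IE\big[Z\,G\big(w_n(\tau+t),\zeta_n(\tau+t)\big)\big].
\]
For $G\in\cP_k$ we have $|m_t(G)|\le\|G\|$ and
\begin{equation}\label{dynkin}
m_t(G)=m_0(G)+\int_0^tm_r(\cL G)\,\dd r .
\end{equation}
Indeed, if the kernels are supported in a fixed bounded set, then only events
occurring at a finite total rate affect $G$, and this is the compensation
formula for Poisson processes. The general case follows by truncating the
kernels and using dominated convergence. Define
\begin{equation}\label{An}
\cA_nG=\cN G+\int_0^\infty\theta^2e^{-\theta^2q}\,\pi\cS T_q\cS G\,\dd q .
\end{equation}

\begin{proposition}\label{average}
If $G\in\cP_k$ does not depend on $\zeta$, then
\begin{align}
|m_t(G)-m_0(T_tG)|&\le C(t+\theta^{-1})\|G\|,\label{first}\\
\Big|m_t(G)-m_0(G)-\int_0^tm_r(\cA_nG)\,\dd r\Big|
&\le C(1+t)\theta^{-1}\|G\|.\label{second}
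\end{align}
\end{proposition}

\begin{proof}
Let $K$ be a centred polynomial, so that $T_qK$ is centred for all $q$.
Differentiating $r\mapsto e^{-\theta^2(t-r)}m_r(T_{t-r}K)$ by means
of~\eqref{dynkin} and~\eqref{generator}, we obtain Duhamel's formula
\begin{equation}\label{duhamel}
m_t(K)=e^{-\theta^2t}m_0(T_tK)
+\theta\int_0^te^{-\theta^2(t-r)}m_r(\cS T_{t-r}K)\,\dd r .
\end{equation}
By~\eqref{bounds}, it follows that
\begin{equation}\label{decay}
|m_t(K)|\le C\big(e^{-\theta^2t}+\theta^{-1}\big)\|K\| .
\end{equation}
Differentiating $r\mapsto m_r(T_{t-r}G)$ in the same way gives
\[
m_t(G)-m_0(T_tG)=\theta\int_0^tm_r(\cS T_{t-r}G)\,\dd r .
\]
Since $\cS T_{t-r}G$ is centred, \eqref{first} follows from~\eqref{decay}.

For~\eqref{second}, take $\|G\|=1$. By~\eqref{dynkin}, and then~\eqref{duhamel}
with $K=\cS G$,
\begin{align*}
m_t(G)-m_0(G)-\int_0^tm_r(\cN G)\,\dd r&=\theta\int_0^tm_r(\cS G)\,\dd r\\
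&=O(\theta^{-1})+\int_0^t\!\int_0^{t-r}\theta^2e^{-\theta^2q}\,
m_r(\cS T_q\cS G)\,\dd q\,\dd r .
\end{align*}
Extending the inner integral to $[0,\infty)$ costs $O(\theta^{-2})$. The
polynomial $(I-\pi)\cS T_q\cS G$ is centred and has norm at most $C$. So,
by~\eqref{decay}, replacing $\cS T_q\cS G$ by $\pi\cS T_q\cS G$ costs
$O(\theta^{-2}+t\theta^{-1})$.
\end{proof}

\subsection{Tightness and convergence of the densities}

\begin{corollary}\label{step}
For $t\le1$, $f\in L^1$ and any bounded stopping time $\tau$,
\[
\IE\big[\la w_n(\tau+t)-P_tw_n(\tau),f\ra^2\big]
\le C\big(\sqrt t+\theta^{-1}\big)\|f\|_1^2 .
\]
\end{corollary}

\begin{proof}
Take $\|f\|_1=1$, and put $U=\la w_n(\tau+t),f\ra$ and
$U_0=\la P_tw_n(\tau),f\ra$. Apply \eqref{first}, Lemma~\ref{compare}
and~\eqref{free} to $G=\la w,f\ra^k$. This gives
$|\IE[Z(U^k-U_0^k)]|\le C(\sqrt t+\theta^{-1})$. Now use the cases $k=2$, $Z=1$
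and $k=1$, $Z=U_0$ in the identity
\[
(U-U_0)^2=(U^2-U_0^2)-2U_0(U-U_0).\qedhere
\]
\end{proof}

Aldous' criterion \citep[Theorems 16.10 and 16.11]{Kal} says that c\`adl\`ag
processes $w_n$ in a compact metric space are tight if the distance from
$w_n(\tau_n)$ to $w_n(\tau_n+t_n)$ tends to zero in probability, for all
uniformly bounded stopping times $\tau_n$ and all positive $t_n\to0$. In $\cM$ it
suffices to check this against each $f\in C_c^2$. Since
$\|P_tf-f\|_1\le t\|Qf\|_1\le C_ft$, Corollary~\ref{step} shows that $(w_n)$ is
tight.

The limit points are continuous, because the jumps of $\la w_n,f\ra$ are at most
$u_n\|f\|_1$. Moreover
\[
\sup_t|\la\ol w_n(t)-w_n(t),f\ra|\le\|\ol f-f\|_1\to0,
\]
so $(\ol w_n)$ is also tight, with the same limit points.

Pass to a convergent subsequence. By Skorokhod's representation theorem we may
assume that, almost surely, $w_n(t)\to w^\infty(t)$ in $\cM$ for every $t$. The
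same corollary strengthens this convergence.

\begin{lemma}\label{strong}
For $t>0$ and any ball $E\subset\IR^d$, $w_n(t)\to w^\infty(t)$ in
$L^2(\Omega\times E)$.
\end{lemma}

\begin{proof}
Fix $0<r\le t\wedge1$. Apply Corollary~\ref{step} to the time interval
$[t-r,t]$, with $f$ the uniform density on a small ball about $x$. Integrate over
$x\in E$ and let the radius tend to zero. Lebesgue's differentiation theorem
gives
\[
\|w_n(t)-P_rw_n(t-r)\|^2_{L^2(\Omega\times E)}\le C_E\big(\sqrt r+\theta^{-1}\big).
\]
By Lemma~\ref{llt}, and because the heat kernel is integrable,
$P_rw_n(t-r)\to H_rw^\infty(t-r)$ boundedly and pointwise. Therefore
\[
\limsup_{n\to\infty}\|w_n(t)-H_rw^\infty(t-r)\|^2_{L^2(\Omega\times E)}
\le C_E\sqrt r .
\]
As $r$ is arbitrary, $(w_n(t))$ is Cauchy in $L^2(\Omega\times E)$. Its limit
must agree with the vague limit $w^\infty(t)$.
\end{proof}

\subsection{Identifying the limit}

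Fix a polynomial $F$ and $f\in C_c^2$. Then $\psi(w)=F(\la w,f\ra)$ belongs to
some $\cP_k$. In view of Lemma~\ref{strong}, what remains is a deterministic
calculation.

\begin{lemma}\label{identify}
The functions $\cA_n\psi$ are uniformly bounded. If $z_n,z\in\cM$ and $z_n\to z$
in $L^1_{loc}$, then $\cA_n\psi(z_n)\to\cA\psi(z)$.
\end{lemma}

\begin{proof}
We use the following elementary fact. For uniformly bounded sequences,
convergence in $L^1_{loc}$ is preserved by taking products. Both the convergence
and the limit are unaffected by convolution with probability measures that tend
weakly to $\delta_0$.

\medskip\noindent\emph{Neutral part.}
An event at $y$ changes $\la w,f\ra$ by
$\bar uV_R\eps^{1+d}\big(\kappa\ol f(y)-\ol{wf}(y)\big)$. Taylor expansion of $F$
gives
\begin{multline*}
\cN\psi(w)=F'(\la w,f\ra)\la w,Qf\ra\\
+\eps^{d-1}\frac{\bar u^2V_R^2}2F''(\la w,f\ra)
\int\Big\{\ol w\big(\ol f-\ol{wf}\big)^2+(1-\ol w)\big(\ol{wf}\big)^2\Big\}\dd y
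+O_{F,f}(\eps^{2d}).
\end{multline*}
This is uniformly bounded. At $w=z_n$, we have
$\la z_n,Qf\ra\to\frac\gamma2\la z,\Delta f\ra$, and the integral converges to
$\la z(1-z)^2+(1-z)z^2,f^2\ra=\la h(z),f^2\ra$. We obtain the two terms of
$\cA\psi(z)$ that do not involve $c$.

\medskip\noindent\emph{Fluctuating part.}
The integral in~\eqref{An} is uniformly bounded, by~\eqref{bounds}. By
Lemma~\ref{compare}, it changes by $O_{F,f}(\eps+\theta^{-1})$ if we replace
$\cS T_q\cS\psi$ by $\cS^0T_q^0\cS^0\psi$. From~\eqref{free},
\[
T_q^0\cS^0\psi(w)=-cF'(\la P_qw,f\ra)\,\la\zeta h(P_q\ol w),\ol f\ra .
\]
Differentiating in the direction $v=-c\,\ol{\zeta h(\ol w)}$ gives
\begin{align*}
\cS^0T_q^0\cS^0\psi(w)={}&-cF''(\la P_qw,f\ra)\,\la P_qv,f\ra\,
\la\zeta h(P_q\ol w),\ol f\ra\\
&-cF'(\la P_qw,f\ra)\,\la\zeta h'(P_q\ol w)\,P_q\ol v,\ol f\ra .
\end{align*}
Put $w=z_n$ and $q=p/\theta^2$, with $p$ and $\zeta$ fixed. Since
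$\IE|X_q|^2\to0$, all the bars and all the operators $P_q$ disappear in the
limit. Using $\zeta^2=1$, we are left with
\[
c^2F''(\la z,f\ra)\la\zeta h(z),f\ra^2+c^2F'(\la z,f\ra)\la h(z)(1-2z),f\ra .
\]
Integrate against $e^{-p}\dd p\,\pi(\dd\zeta)$. By dominated convergence we obtain
the other two terms of $\cA\psi(z)$.
\end{proof}

By Lemmas~\ref{strong} and~\ref{identify},
$\cA_n\psi(w_n(r))\to\cA\psi(w^\infty(r))$ boundedly and in probability, for each
$r>0$. In~\eqref{second} take $G=\psi$, a deterministic $\tau$, and
$Z=\chi(w_n(t_1),\dots,w_n(t_l))$, where $t_i\le\tau$ and $\chi$ is continuous
with $|\chi|\le1$. That estimate then involves only the law of $w_n$, and letting
$n\to\infty$ gives
\[
\IE\Big[\chi\big(w^\infty(t_1),\dots,w^\infty(t_l)\big)
\Big(\psi(w^\infty(\tau+t))-\psi(w^\infty(\tau))
-\int_\tau^{\tau+t}\cA\psi(w^\infty(r))\,\dd r\Big)\Big]=0 .
\]
Hence $w^\infty$ solves the martingale problem for $\cA$.

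\subsection{Uniqueness of solutions for the limiting equation}

Let $d\ge2$. Equation~\eqref{spde} then has Lipschitz coefficients in the Hilbert
space $\IH=L^2(\rho(x)\dd x)$, where $\rho(x)=e^{-|x|}$. To see this, extend $h$
and $b(p)=c^2h(p)(1-2p)$ by zero outside $[0,1]$. Both are then bounded and
Lipschitz on $\IR$. For $v\in\IH$ define $\Sigma(v):L^2(\pi)\to\IH$ by
\[
(\Sigma(v)\eta)(x)=\sqrt2\,c\,h(v(x))\int\zeta(x)\eta(\zeta)\,\pi(\dd\zeta).
\]
The Hilbert--Schmidt norm of an integral operator is the $L^2$ norm of its
kernel, and $\zeta^2=1$. So $\|\Sigma(v)\|_{HS}$ is bounded, and
\[
\|\Sigma(v)-\Sigma(v')\|_{HS}=\sqrt2\,c\,\|h(v)-h(v')\|_\IH\le C\|v-v'\|_\IH .
\]
Also $\|H_tv\|_\IH^2\le\la v^2,H_t\rho\ra\le C_T\|v\|^2_\IH$ for $t\le T$, since
$\rho(x+y)\le\rho(x)e^{|y|}$. The standard passage to the mild equation is
carried out in Appendix~\ref{mild}.

\begin{lemma}\label{represent}
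Let $d\geq 2$ and let $w$ solve the martingale problem for $\cA$. On an extension
of the filtered probability space there is a cylindrical Wiener process $W$ on
$L^2(\pi)$, independent of $w(0)$, such that $w=\Phi(w)$, where
\[
\Phi(v)(t)=H_tw(0)+\int_0^tH_{t-r}b(v(r))\,\dd r
+\int_0^tH_{t-r}\Sigma(v(r))\,\dd W_r .
\]
\end{lemma}

For $t\le T$, the It\^o isometry and the bounds above give
\[
\IE\|\Phi(v)(t)-\Phi(v')(t)\|_\IH^2\le C_T\int_0^t\IE\|v(r)-v'(r)\|_\IH^2\,\dd r .
\]
Iterating, $\IE\|w(t)-\Phi^l(0)(t)\|_\IH^2\le C(C_Tt)^l/l!$, which tends to zero.
The law of the Picard iterate $\Phi^l(0)$ depends only on the law of $w(0)$, so
the same is true of the finite-dimensional distributions of $w$. This completes
the proof of Theorem~\ref{main}.\qed

\appendix

\section{Proof of Lemma~\ref{llt}}\label{walk}

We can write $X_t=\eps Y_N$. Here $Y$ is a discrete time random walk whose steps
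are sums of two independent uniform points of $\{|x|\le R\}$, and $N$ is an
independent Poisson variable with mean $\mu=\bar uV_Rt\eps^{-2}$. The steps have
mean zero, a bounded density and covariance matrix $(\Gamma_R/V_R)I$.

The local limit theorem \citep[Theorem 19.1]{BR} states that, for independent,
identically distributed, mean zero steps with a bounded density and finite
variance, the density of $Y_l/\sqrt l$ converges uniformly to the Gaussian
density with the same covariance. In particular these densities are uniformly
bounded, so
\[
\sup_z\IP[|Y_l-z|\le2R]\le C(l+1)^{-1/2},\qquad l\ge0 .
\]
Since $\IE[(N+1)^{-1/2}]\le\IE[(N+1)^{-1}]^{1/2}\le\mu^{-1/2}$, the first claim
follows.

By Scheff\'e's lemma, $Y_l/\sqrt l$ also converges in total variation. As
$\eps^2N\to\bar uV_Rt$ in probability, the law of $X_t$ converges in total
variation to the centred Gaussian law with covariance $\gamma tI$. This gives the
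second claim.\qed

\section{Proof of Lemma~\ref{represent}}\label{mild}

Fix $f\in C_c^2$ and put $U_t=\la w(t),f\ra$, which is bounded. Use the
martingale problem after time $s$ with $F(x)=(x-U_s)^2$ and $F(x)=(x-U_s)^4$.
This gives $\IE(U_t-U_s)^2\le C_f(t-s)$, and then
\[
\IE(U_t-U_s)^4\le C_f\int_s^t\IE(U_r-U_s)^2\,\dd r\le C_f(t-s)^2 .
\]
By Kolmogorov's criterion, $w$ is continuous in $\cM$. It is therefore
predictable as an $\IH$-valued process. Taking $F(x)=x$ and $F(x)=x^2$ shows that
\begin{equation}\label{weak}
M_t(f)=\la w(t)-w(0),f\ra
-\int_0^t\Big\{\frac\gamma2\la w(r),\Delta f\ra+\la b(w(r)),f\ra\Big\}\dd r
\end{equation}
is a continuous martingale with quadratic variation
\[
2c^2\int_0^t\!\int\la\zeta h(w(r)),f\ra^2\,\pi(\dd\zeta)\,\dd r
=\int_0^t\big\|\Sigma(w(r))^*(f/\rho)\big\|_{L^2(\pi)}^2\,\dd r .
\]
Choose $f_i\in C_c^2$ such that $(f_i/\rho)$ is an orthonormal basis of $\IH$.
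Then
\[
\sum_i\IE M_t(f_i)^2=\IE\int_0^t\|\Sigma(w(r))\|_{HS}^2\,\dd r<\infty .
\]
By Doob's inequality, $M_t=\sum_iM_t(f_i)f_i/\rho$ is a continuous, square
integrable, $\IH$-valued martingale. By linearity and polarisation,
$\la M_t,f\ra=M_t(f)$ and $M$ has quadratic variation
$\int_0^t\Sigma(w(r))\Sigma(w(r))^*\dd r$.

We now use the martingale representation theorem \citep[Theorem 8.2]{DZ}. Suppose
that a continuous, square integrable martingale in a separable Hilbert space
starts from zero and has quadratic variation $\int_0^t\Sigma_r\Sigma_r^*\,\dd r$,
where $\Sigma_r$ is predictable and Hilbert--Schmidt. Then it equals
$\int_0^t\Sigma_r\,\dd W_r$ for a cylindrical Wiener process $W$ on an extension
of the filtered probability space.

Thus $M_t=\int_0^t\Sigma(w(r))\,\dd W_r$, and $W$ is independent of $w(0)$. A
cut-off extends the identity~\eqref{weak} for $\la M_t,f\ra$ to smooth $f$ which,
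together with their derivatives, decay faster than any exponential. For
$f\in C_c^\infty$ we may therefore apply It\^o's formula to
$r\mapsto\la w(r),H_{t-r}f\ra$. The terms containing the Laplacian cancel, and we
obtain $\la w(t),f\ra=\la\Phi(w)(t),f\ra$.\qed

\end{document}
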